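# Tail bounds for sums of random tensors beyond the volumetric barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandeira, Gopi, Jiang, Lucca and Rothvoss determined, up to logarithms, the type-2 constant of the $\ell_p$ injective norm on order-$r$ tensors when $p\ge 2r$. For smaller $p$ they proposed two conjectural bounds, $d^{1/2-1/p}$ and the weaker $d^{1/2-1/\max\{p,r\}}$. We prove the second, up to a factor $\sqrt{\log d}$, for every even $r$ and every $p\ge2$. This also proves the first, which is sharp, for all even $r$ and $p\ge r$. For odd $r$ we prove the first bound when $p\ge r+1$ and the second when $p=2$. The proofs apply Tropp's method, based on Lieb's concavity theorem, to matrices acting on tensor powers.

## 1. The problem and the results

Identify a tensor $T\in(\mathbb R^d)^{\otimes r}$, $r\ge2$, with an $r$-linear form. For $2\le p\le\infty$, its injective norm is
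$$\|T\|_p=\sup\{|T(x_1,\dots,x_r)|:\ \|x_j\|_{\ell_p}\le1\}.$$
The *type-2 constant* $C_{r,p}(d)$ is the least $C$ such that, for all $n$ and all tensors $T_1,\dots,T_n$,
$$\mathbb E\Big\|\sum_i\xi_iT_i\Big\|_p^2\le C^2\sum_i\|T_i\|_p^2 .$$
Here the $\xi_i$ are independent random signs. Our bounds also hold for standard Gaussian $\xi_i$. The example $T_i=e_i\otimes e_1^{\otimes(r-1)}$, $1\le i\le d$, gives
$$C_{r,p}(d)\ge d^{1/2-1/p}.\tag{1}$$

### Previous results

For $r=p=2$, matrix concentration gives $C_{2,2}(d)\lesssim\sqrt{\log(d+1)}$. Bandeira, Gopi, Jiang, Lucca and Rothvoss [2] proved in general that
$$C_{r,p}(d)\lesssim_{r,p}d^{1/2-1/\max\{p,2r\}}\log d.\tag{2}$$
They also noted that $C_{2,p}(d)\lesssim d^{1-2/p}\sqrt{\log d}$. Aden-Ali [1] removed the logarithm in (2). Related estimates for $p=2$ go back to Latała [13].

Thus the exponent was known for $p\ge2r$. For the remaining range, [2, §1.1] proposes two candidates and describes both upper bounds as out of reach of its methods. Up to logarithmic factors, they are:

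- **(A)** $\ C_{r,p}(d)\lesssim d^{1/2-1/p}$;
- **(B)** $\ C_{r,p}(d)\lesssim d^{1/2-1/\max\{p,r\}}$.

They coincide for $p\ge r$. Statement (A), for symmetric tensors, is Conjecture 16 in the problem list [3], which calls the restriction $p\ge2r$ a volumetric barrier.

The case $p=r$ is the one that arises for hypergraph expansion [7] and locally decodable codes [6]. Bounds beyond the barrier were known for special tensors, such as hypergraph matchings tested on the cube [4, 5, 11, 12]. To my knowledge, neither (A) nor (B) was known for any pair with $p<2r$ other than $r=p=2$.

### New results

**Theorem 1.** Let $r\ge2$, $2\le p\le\infty$ and $q=\max\{p,\,2\lceil r/2\rceil\}$. Then
$$C_{r,p}(d)\le 4r\,d^{1/2-1/q}\sqrt{\log(d+1)}.$$
More precisely, put $K=2r^2d^{1-2/q}\log(d+1)$, and suppose that one of the following holds:

1. $X_i=\xi_iT_i$ with independent signs or standard Gaussians $\xi_i$, and $\|T_i\|_p\le a_i$;
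2. $(X_i)$ is a tensor-valued martingale difference sequence with $\|X_i\|_p\le a_i$ almost surely.

Here the $a_i$ are constants. Then, for all $t\ge0$,
$$\mathbb P\Big\{\Big\|\sum_iX_i\Big\|_p\ge t\Big\}\le\exp\Big(K-\frac{t^2}{6\sum_ia_i^2}\Big).\tag{3}$$

**Theorem 2.** For every $r\ge2$, even or odd,
$$C_{r,2}(d)\lesssim_r d^{1/2-1/r}\sqrt{\log(d+1)}.$$

For even $r$, Theorem 1 proves (B) for all $p$ and (A) for all $p\ge r$. By (1), the latter bound is sharp up to $O(r\sqrt{\log(d+1)})$. In particular, (A) holds for matrices for every $p\ge2$.

Theorem 1 improves the previous exponent of $d$ for every $r\ge2$ and $2\le p<2r$, except at $r=p=2$. Some examples:

| $(r,p)$ | previous exponent | new exponent | lower bound (1) |
|---|---|---|---|
| $(2,3)$ | $1/4$ | $1/6$ | $1/6$ |
| $(3,4)$ | $1/3$ | $1/4$ | $1/4$ |
| $(4,4)$ | $3/8$ | $1/4$ | $1/4$ |
| $(3,2)$ | $1/3$ | $1/6$ | $0$ |

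**What is not proved.** Statement (B) remains open for odd $r$ with $2<p<r+1$. Statement (A) remains open for $p<2\lceil r/2\rceil$.

### Method and credit

The main tool is Tropp's idea [18] that Lieb's theorem [15] makes matrix cumulants subadditive inside the trace exponential. As in [16, 19], we keep the variance matrix inside the exponential. This lets us evaluate the variance only on the vectors of interest, without ever bounding its norm.

We apply this to a lift of the tensor to high tensor powers. Such lifts appear in [5, 12], in Kikuchi matrices [20], and in Hastings's bosonic matrices [9]. The key observation is that, on product vectors, the variance of the lift involves only contractions of the tensor with at most $\lceil r/2\rceil$ free arguments. The bounds in [1, 2, 13] involve up to $r$ free arguments.

## 2. A Laplace transform bound for tensors

Throughout, $|\cdot|$ denotes the Euclidean (Frobenius) norm.

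Let $H_1,\dots,H_k$ be Euclidean spaces of dimension at most $\nu$, and let $\mathcal B$ be the product of their unit balls. Fix an integer $\ell\ge1$ and a partition $[k]=L\sqcup R$ into nonempty sets. Put
$$\mathcal S=\{S:\ S\subseteq L\text{ or }S\subseteq R\}.$$

A function on $H_1\times\dots\times H_k$ is *multi-affine* if it is affine in each argument. For such a function $P$, let $\partial_SP(x)$ be the tensor obtained by differentiating once in each argument $j\in S$. For multilinear $P$, this just leaves the arguments in $S$ free. Define
$$D_xP=\big(\ell^{-|S|/2}\partial_SP(x)\big)_{S\in\mathcal S},\qquad |D_xP|^2=\sum_{S\in\mathcal S}\ell^{-|S|}|\partial_SP(x)|^2 .$$

**Lemma 3 (lifting).** There is a linear map $P\mapsto A(P)$, from $k$-linear forms to symmetric matrices of size at most $(\nu+1)^{k\ell}$, with the following property. For each $x\in\mathcal B$ there are unit vectors $w_+,w_-$ such that, for every $P$,
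$$\langle w_\pm,A(P)w_\pm\rangle=\pm P(x),\qquad |A(P)w_\pm|^2\le|D_xP|^2.$$

*Proof.* Let $\hat H_j=H_j\oplus\mathbb R$, and let $\hat x_j=(x_j,\sqrt{1-|x_j|^2})$, a unit vector. For $a\in H_j$, define
$$J(a):\hat H_j^{\otimes(\ell-1)}\to\hat H_j^{\otimes\ell}$$
as the average, over the $\ell$ possible positions, of the map that inserts the factor $a$ at that position. Then
$$J(a)^{\mathsf T}\hat x_j^{\otimes\ell}=\langle a,x_j\rangle\,\hat x_j^{\otimes(\ell-1)},\tag{4}$$
$$\big\langle J(a)\hat x_j^{\otimes(\ell-1)},J(b)\hat x_j^{\otimes(\ell-1)}\big\rangle=\tfrac1\ell\langle a,b\rangle+\big(1-\tfrac1\ell\big)\langle a,x_j\rangle\langle b,x_j\rangle.\tag{5}$$
The two terms in (5) come from equal and distinct insertion positions.

Define $B(P)$ by linear extension of
$$B(a_1\otimes\dots\otimes a_k)=\bigotimes_{j\in L}J(a_j)\otimes\bigotimes_{j\in R}J(a_j)^{\mathsf T},$$
and consider the unit vectors
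$$\psi=\bigotimes_{j\in L}\hat x_j^{\otimes(\ell-1)}\otimes\bigotimes_{j\in R}\hat x_j^{\otimes\ell},\qquad
\varphi=\bigotimes_{j\in L}\hat x_j^{\otimes\ell}\otimes\bigotimes_{j\in R}\hat x_j^{\otimes(\ell-1)}.$$
By (4), $\langle\varphi,B(P)\psi\rangle=P(x)$.

For elementary tensors $a=\bigotimes a_j$ and $b=\bigotimes b_j$, equations (4) and (5) give
$$\langle B(a)\psi,B(b)\psi\rangle=\prod_{j\in L}\Big[\tfrac1\ell\langle a_j,b_j\rangle+\big(1-\tfrac1\ell\big)\langle a_j,x_j\rangle\langle b_j,x_j\rangle\Big]\prod_{j\in R}\langle a_j,x_j\rangle\langle b_j,x_j\rangle.$$
Expanding the first product and using bilinearity, we obtain
$$|B(P)\psi|^2=\sum_{S\subseteq L}\ell^{-|S|}\big(1-\tfrac1\ell\big)^{|L|-|S|}|\partial_SP(x)|^2\le|D_xP|^2.$$
Exchanging $L$ and $R$ gives $|B(P)^{\mathsf T}\varphi|^2\le|D_xP|^2$. Now take
$$A(P)=\begin{pmatrix}0&B(P)\\B(P)^{\mathsf T}&0\end{pmatrix},\qquad w_\pm=\frac1{\sqrt2}\begin{pmatrix}\varphi\\ \pm\psi\end{pmatrix}.$$
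The size of $A(P)$ is at most $2(\nu+1)^{k\ell-1}\le(\nu+1)^{k\ell}$. ∎

**Proposition 4.** Let $N=(\nu+1)^{k\ell}$ and $\theta>0$.

(a) For fixed $k$-linear forms $P_i$ and independent signs or standard Gaussians $\xi_i$,
$$\mathbb E\sup_{x\in\mathcal B}\exp\Big(\theta\Big|\sum_i\xi_iP_i(x)\Big|-\frac{\theta^2}2\sum_i|D_xP_i|^2\Big)\le N.$$

(b) For a bounded martingale difference sequence $(X_i)$ of $k$-linear forms, with $\mathbb E_{i-1}$ denoting conditional expectation given the past,
$$\mathbb E\sup_{x\in\mathcal B}\exp\Big(\theta\Big|\sum_iX_i(x)\Big|-\frac{\theta^2}6\sum_i\big(|D_xX_i|^2+2\,\mathbb E_{i-1}|D_xX_i|^2\big)\Big)\le N.$$

*Proof.* Lieb's theorem states that $M\mapsto\operatorname{tr}\exp(H+\log M)$ is concave on positive definite matrices, for each symmetric $H$. By Jensen's inequality [18, Cor. 3.3],
$$\mathbb E\operatorname{tr}e^{H+Y}\le\operatorname{tr}\exp(H+\log\mathbb Ee^Y).$$
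Let $Y_1,\dots,Y_n$ be adapted symmetric matrices of size at most $N$. Applying this inequality conditionally for $i=n,\dots,1$ gives
$$\mathbb E\operatorname{tr}\exp\Big(\sum_i\big(Y_i-\log\mathbb E_{i-1}e^{Y_i}\big)\Big)\le N.\tag{6}$$
Also, $e^{\langle w,Mw\rangle}\le\operatorname{tr}e^M$ for every symmetric $M$ and every unit vector $w$.

For (a), put $A_i=A(P_i)$ and $Y_i=\theta\xi_iA_i$. Diagonalizing $A_i$ shows that $\log\mathbb Ee^{Y_i}\preceq\theta^2A_i^2/2$. Evaluate the exponent in (6) on the vectors $w_\pm$ of Lemma 3.

For (b), use Delyon's inequality [8], whose matrix use also appears in [10]:
$$e^{t-t^2/6}\le1+t+t^2/3\qquad(t\in\mathbb R).$$
It holds because $\log(1+t+t^2/3)-t+t^2/6$ vanishes at $0$ and has derivative $t^3/(9+9t+3t^2)$.

Put $A_i=A(X_i)$ and $Y_i=\theta A_i-\theta^2A_i^2/6$. Since $\mathbb E_{i-1}A_i=0$,
$$\mathbb E_{i-1}e^{Y_i}\preceq I+\tfrac{\theta^2}3\mathbb E_{i-1}A_i^2.$$
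As $\log M\preceq M-I$, this gives $\log\mathbb E_{i-1}e^{Y_i}\preceq\frac{\theta^2}3\mathbb E_{i-1}A_i^2$. Conclude as in (a). ∎

## 3. Proof of Theorem 1

We need a Hardy–Littlewood inequality. It is known [17] and is also used in [2]. We include a proof with an explicit constant.

**Lemma 5.** For a $k$-linear form $W$ on $\mathbb R^d$, with $k\ge1$ and $2\le p\le\infty$,
$$|W|^2\le2^{k-1}d^{\max\{2k/p-1,\,0\}}\|W\|_p^2.$$

*Proof.* Assume $|W|=1$. Draw a multi-index $c\in[d]^k$ with probability $W_c^2$. Let $\mu_j$ be the law of $c_j$, and let $h_j\in[0,\log d]$ be its entropy. Relabel the arguments so that $h_1$ is largest.

Khintchine's inequality with the sharp $L_1$ constant, followed by Minkowski's inequality, gives
$$\mathbb E\Big|\sum_a\varepsilon_aZ_a\Big|\ge2^{-1/2}\Big(\sum_a(\mathbb E|Z_a|)^2\Big)^{1/2}$$
for signs $\varepsilon_a$ independent of the $Z_a$. By induction, a multilinear form $Z$ in $k-1$ independent sign vectors satisfies $\mathbb E|Z|\ge2^{-(k-1)/2}(\mathbb EZ^2)^{1/2}$.

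Test $W$ on the vectors $x_j(a)=\pm\mu_j(a)^{1/p}$, set to zero off the support of $\mu_j$. Choose the signs at random for $j\ge2$, and then optimally for $j=1$. With expectations now taken over $c$, two uses of Jensen's inequality give
$$\begin{aligned}
2^{(k-1)/2}\|W\|_p&\ge\sum_a\mu_1(a)^{1/p+1/2}\Big(\mathbb E\Big[\prod_{j\ge2}\mu_j(c_j)^{2/p}\,\Big|\,c_1=a\Big]\Big)^{1/2}\\
&\ge\mathbb E\Big[\mu_1(c_1)^{1/p-1/2}\prod_{j\ge2}\mu_j(c_j)^{1/p}\Big]\\
&\ge\exp\Big(\big(\tfrac12-\tfrac1p\big)h_1-\tfrac1p\sum_{j\ge2}h_j\Big)\ \ge\ e^{(1/2-k/p)h_1}.
\end{aligned}$$
Since $0\le h_1\le\log d$, the claim follows. ∎

*Proof of Theorem 1.* Let $m=\lceil r/2\rceil$, and split $[r]$ into nonempty sets $L,R$ of size at most $m$. Put
$$\ell=\lceil2m\,d^{1-2/q}\rceil\le2r\,d^{1-2/q},\qquad\rho=d^{1/2-1/p}.$$
With $k=r$ and $\nu=d$ in Proposition 4, we have $\log N\le K$.

Suppose $\|x_j\|_{\ell_p}\le1$ for all $j$. Then $x/\rho\in\mathcal B$. For a tensor $T$, the form $P=\rho^rT$ satisfies
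$$P(x/\rho)=T(x),\qquad\partial_SP(x/\rho)=\rho^{|S|}\partial_ST(x).$$
Moreover, $\|\partial_ST(x)\|_p\le\|T\|_p$.

Let $|S|=j$ with $1\le j\le m$. Since $q\ge p$ and $q\ge2j$, we have $\max\{2j/p-1,0\}\le j(2/p-2/q)$. Lemma 5 therefore gives
$$\ell^{-j}|\partial_SP(x/\rho)|^2\le\frac12\Big(\frac{2d^{1-2/q}}{\ell}\Big)^j\|T\|_p^2\le\frac{\|T\|_p^2}{2m^j}.$$
Summing over $S\in\mathcal S$,
$$|D_{x/\rho}P|^2\le\Big(1+\sum_{j=1}^m\binom mjm^{-j}\Big)\|T\|_p^2\le3\|T\|_p^2.$$

Put $\sigma^2=\sum_ia_i^2$. In either case of the theorem, Proposition 4 now yields
$$\mathbb E\exp\Big(\theta\Big\|\sum_iX_i\Big\|_p\Big)\le\exp\big(K+\tfrac32\theta^2\sigma^2\big).$$
Markov's inequality with $\theta=t/(3\sigma^2)$ proves (3). Integrating (3) and using $K\ge3$,
$$\mathbb E\Big\|\sum_iX_i\Big\|_p^2\le6(K+1)\sigma^2\le8K\sigma^2.$$
This is the stated bound on $C_{r,p}(d)$. ∎

## 4. Proof of Theorem 2

Theorem 1 covers even $r$. For odd $r$ the arguments cannot be split evenly, so we eliminate one of them by squaring. This is the Cauchy–Schwarz device used for odd-query codes in [4, 11]. Those papers then decompose a hypergraph to control the variance. For general tensors we use a penalized least-squares problem instead.

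We first extend Proposition 4(a) to multi-affine functions.

**Lemma 6.** In the setting of Section 2, let $P_1,\dots,P_n$ be random multi-affine functions, independent of a standard Gaussian vector $\xi$. Let $x$ be a random point of $\mathcal B$ and $\Omega$ an event, both of which may depend on all the randomness. Then
$$\mathbb E\,1_\Omega\sum_i\xi_iP_i(x)\lesssim_k\Big(\ell\log(\nu+2)\ \mathbb E\,1_\Omega\sum_i|D_xP_i|^2\Big)^{1/2}.$$

*Proof.* Suppose first that the $P_i$ are multilinear. Let $Z$ be the supremum of the exponent in Proposition 4(a). Conditioning on the $P_i$ gives $\mathbb Ee^Z\le N$, so $\mathbb E\max\{Z,0\}\le\log(N+1)$. Hence
$$\mathbb E\,1_\Omega\sum_i\xi_iP_i(x)\le\frac{\log(N+1)}\theta+\frac\theta2\,\mathbb E\,1_\Omega\sum_i|D_xP_i|^2.$$
Optimize over $\theta$.

For multi-affine $P$, let $\tilde P$ be the multilinear form on the spaces $\mathbb R\oplus H_j$ with $\tilde P(\tilde x)=P(x)$, where $\tilde x_j=(1,x_j)/\sqrt2$. Note that $|\tilde x_j|\le1$. In each free argument, write
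$$(\alpha,a)=\alpha(1,x_j)+(0,a-\alpha x_j).$$
The maps $(\alpha,a)\mapsto\alpha$ and $(\alpha,a)\mapsto a-\alpha x_j$ have norm at most $\sqrt2$. Thus
$$|\partial_S\tilde P(\tilde x)|\lesssim_k\sum_{S'\subseteq S}|\partial_{S'}P(x)|.$$
Since $\mathcal S$ is closed under subsets and $\ell\ge1$, we get $|D_{\tilde x}\tilde P|\lesssim_k|D_xP|$. Apply the multilinear case. ∎

For the rest of this section $r=2s+1$, and implied constants depend only on $r$.

### Step 1. Setup

Normalize $\sum_i\|T_i\|_2^2=1$. For $g\in\mathbb R^n$ write $F_g=\sum_ig_iT_i$, and let $G$ be a standard Gaussian vector. Gaussian averages dominate sign averages up to a constant, so it suffices to prove
$$\mathbb E\|F_G\|_2^2\lesssim\ell\log(d+1),\qquad\text{where }\ell=\lceil d^{1-2/r}\rceil.$$

We may assume $n\le d^{2r}+1$. Indeed, the law of $F_G$ depends only on $\sum_iT_i\otimes T_i$. This is a convex combination of tensors $U\otimes U$ with $\|U\|_2=1$, so Carathéodory's theorem applies.

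Regard each $T_i$ as a $2s$-linear map with values in $\mathbb R^d$. Split $[2s]=L\sqcup R$ with $|L|=|R|=s$, and use the notation $\mathcal B,\mathcal S,D_z$ for this splitting.

For a multi-affine map $f:(\mathbb R^d)^{2s}\to\mathbb R^d$, put $\|f\|=\sup_{z\in\mathcal B}|f(z)|$. Thus $\|T_i\|=\|T_i\|_2$. For $z\in\mathcal B$, the multilinear map $\partial_Sf(z)$ has injective norm at most $\|f\|$. To see this, change the signs of the arguments in $S$ at random, multiply by the product of the signs, and average.

Let $\delta=d^{1/r}$. Then $(d/\ell)^j\le d/\delta\le\ell\delta$ for $0\le j\le s$. Also, every $j$-linear form $W$ with $j\ge1$ satisfies $|W|^2\le d^{j-1}\|W\|_2^2$, by summing over its fibers. Hence, for $z\in\mathcal B$, $S\in\mathcal S$ and $u\in\mathbb R^d$,
$$\ell^{-|S|}|\partial_Sf(z)|^2\le\ell\delta\,\|f\|^2,\tag{7}$$
$$\ell^{-|S|}|\partial_S\langle f(z),u\rangle|^2\le\begin{cases}\|f\|^2|u|^2,&S=\varnothing,\\ \delta^{-1}\|f\|^2|u|^2,&S\ne\varnothing.\end{cases}\tag{8}$$

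### Step 2. A penalized problem

For an array $h=(h_{i,S})_{i\le n,\,S\in\mathcal S}$ with $h_{i,S}\in(\mathbb R^d)^{\otimes S}$, define the multi-affine map
$$\Phi_h(y)=\sum_{i,S}\ell^{-|S|/2}\,\partial_ST_i(y)[h_{i,S}].$$
The brackets denote contraction in the arguments $S$. By (8) and Cauchy–Schwarz, $\|\Phi_h\|\lesssim|h|$.

Define
$$\langle f,f'\rangle_z=\langle f(z),f'(z)\rangle+\delta^{-1}\langle D_zf,D_zf'\rangle,$$
$$\mathcal E(g)=\max_{z\in\mathcal B}\min_h\Big(\langle F_g-\Phi_h,F_g-\Phi_h\rangle_z+|h|^2\Big).$$
The function $\sqrt{\mathcal E}$ is a seminorm in $g$. Since $|F_g(z)|\le|(F_g-\Phi_h)(z)|+\|\Phi_h\|$,
$$\|F_g\|^2\lesssim\mathcal E(g).\tag{9}$$
It therefore suffices to bound $a^2:=\mathbb E\,\mathcal E(G)$.

Choose a maximizer $z=z(G)$ measurably, and let $h=h(G)$ be its minimizer. Put $V=F_G-\Phi_h$ and $W=D_zV$. Then
$$|h|^2\le\mathcal E(G),\qquad|W|^2\le\delta\,\mathcal E(G),\qquad\|V\|^2\lesssim\mathcal E(G).\tag{10}$$

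With $z,V,W$ held fixed, define
$$Q_i(y)=\langle T_i(y),V(z)\rangle+\delta^{-1}\langle D_yT_i,W\rangle.$$
Thus $Q_i(z)=\langle T_i,V\rangle_z$. The first-order condition for $h_{i,S}$ in a direction $\eta$ is
$$\langle h_{i,S},\eta\rangle=\ell^{-|S|/2}\big\langle\partial_ST_i[\eta],V\big\rangle_z=\ell^{-|S|/2}\,\partial_SQ_i(z)[\eta].$$
The second equality holds because derivatives commute. Taking $\eta=h_{i,S}$ and summing gives $|h|^2=\langle\Phi_h,V\rangle_z$. Therefore
$$\sum_i|D_zQ_i|^2=|h|^2,\qquad\mathcal E(G)=\langle F_G,V\rangle_z=\sum_iG_iQ_i(z).\tag{11}$$

Moments of a Gaussian seminorm are equivalent [14, Cor. 3.2], so $\mathbb E\,\mathcal E(G)^2\le\kappa a^4$ for an absolute constant $\kappa$. Put $b^2=2\kappa a^2$ and $\Omega=\{\mathcal E(G)\le b^2\}$. Then
$$\mathbb E\,1_\Omega\,\mathcal E(G)\ge a^2-\kappa a^4/b^2=a^2/2.\tag{12}$$

### Step 3. Decoupling

Let $G'$ be an independent copy of $G$. The vectors $\xi=(G+G')/\sqrt2$ and $\zeta=G-G'$ are independent, and $\xi$ is standard Gaussian. Define
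$$P_i(y,y',h',W')=\big\langle T_i(y),\,F_\zeta(y')-\Phi_{h'}(y')\big\rangle+\delta^{-1}\langle D_yT_i,W'\rangle.$$
These functions are random only through $\zeta$.

Split $h'$ into two blocks: a left block containing the components with $S\subseteq L$, and a right block containing the others. Split $W'$ in the same way. Place $y_j$ and $y_j'$ on the left if $j\in L$, and on the right otherwise. Then $P_i$ is multi-affine in $4s+4$ blocks, each of dimension polynomial in $d$.

We apply Lemma 6 at the point $(z,z,h,W)$, after dividing the $h'$ blocks by $b$ and the $W'$ blocks by $b\sqrt\delta$. By (10), all blocks then lie in unit balls on $\Omega$. In the squared derivative sum of Lemma 6, differentiating in a block carries the weight

- $1/\ell$ for a block $y_j$ or $y_j'$;
- $b^2/\ell$ for an $h'$ block;
- $b^2\delta/\ell$ for a $W'$ block.

At this point, $P_i=Q_i(z)-\langle T_i(z),F_{G'}(z)\rangle$. Averaging over $G'$ and using (11),
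$$\mathbb E_{G'}\sum_i\xi_iP_i=\frac1{\sqrt2}\Big(\mathcal E(G)-\sum_i|T_i(z)|^2\Big)\ge\frac{\mathcal E(G)-1}{\sqrt2}.\tag{13}$$

### Step 4. The derivative sum

We claim that on $\Omega$ the weighted squared derivatives, summed over $i$ and averaged over $G'$, total $O(a^2+\ell)$. We treat sets of left blocks; the same estimates apply on the right. There are three cases.

**Case 1: only $y$ blocks are differentiated, possibly none.** By (11) and (8), the contribution is $\lesssim|h|^2+|F_{G'}(z)|^2$. Its average is $\lesssim b^2+1$.

**Case 2: the $W'$ block is differentiated.** Only the second term of $P_i$ survives. By (7), the contribution is at most
$$\frac{b^2\delta}{\ell}\,\delta^{-2}\sum_i\sum_{\substack{S,S'\subseteq L\\S\cap S'=\varnothing}}\ell^{-|S|-|S'|}|\partial_{S\cup S'}T_i(z)|^2\lesssim b^2.$$

**Case 3: the $W'$ block is not differentiated, but some $y'$ or $h'$ block is.** Only the first term of $P_i$ survives. Let $M$ be the corresponding derivative of $F_\zeta(y')-\Phi_{h'}(y')$, multiplied by the square root of its weight. Regard $M$ as a matrix with $d$ rows.

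Let $S$ be the set of differentiated $y$ blocks. If $S\ne\varnothing$, applying (8) to each column of $M$ bounds the contribution by $\delta^{-1}|M|^2$. If $S=\varnothing$, the contribution is $\sum_i|M^{\mathsf T}T_i(z)|^2\le\|M\|_{\rm op}^2$. So it suffices to show
$$\mathbb E_{G'}\big(\delta^{-1}|M|^2+\|M\|_{\rm op}^2\big)\lesssim a^2+\ell.\tag{14}$$
Let $S'\subseteq L$ be the set of differentiated $y'$ blocks.

Suppose first that $h'$ is not differentiated. Then $M=\ell^{-|S'|/2}\partial_{S'}(V-F_{G'})(z)$. By (7) and (10),
$$\mathbb E_{G'}|M|^2\le|W|^2+\sum_i\ell^{-|S'|}|\partial_{S'}T_i(z)|^2\le\delta(b^2+\ell).$$
By (8), $\|M\|_{\rm op}\le\|V-F_{G'}\|$. By (9) and (10), the mean square of this is $\lesssim a^2$.

Suppose instead that $h'$ is differentiated. Up to sign, $M$ is then the horizontal concatenation of the matrices
$$b\,\ell^{-1/2}\,\ell^{-|S'\cup S''|/2}\,\partial_{S'\cup S''}T_i(z),\qquad i\le n,\quad S''\subseteq L\setminus S'.$$
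By (7), $|M|^2\lesssim b^2\delta$. By (8), $\|M\|_{\rm op}^2\lesssim b^2/\ell$. This proves (14), and with it the claim.

### Step 5. Conclusion

Combining (12), (13), Lemma 6 and Step 4,
$$a^2/2-1\lesssim\sqrt{\ell\log(d+1)\,(a^2+\ell)}.$$
Hence $a^2\lesssim\ell\log(d+1)$. By (9), Theorem 2 follows. ∎

## 5. An application: progressions with random differences

Let $Z$ be an abelian group of order $d$. For $A\subseteq Z$ and $y\in Z$, let $\Lambda_y(A)$ count the $x$ with $x,x+y,\dots,x+(r-1)y\in A$.

**Corollary 7.** Let $K=2r^2d^{1-1/\lceil r/2\rceil}\log(d+1)$ and $n\ge48K/\varepsilon^2$. Choose $y_1,\dots,y_n\in Z$ independently and uniformly. With probability at least $1-e^{-K}$, every $A\subseteq Z$ satisfies
$$\Big|\frac1n\sum_{i=1}^n\Lambda_{y_i}(A)-\frac1d\sum_{y\in Z}\Lambda_y(A)\Big|\le\varepsilon|A|.$$

*Proof.* The form $U_y(f_1,\dots,f_r)=\sum_x\prod_jf_j(x+(j-1)y)$ satisfies $\|U_y\|_r\le1$ by Hölder's inequality. Apply (3) with $p=r$, $X_i=U_{y_i}-\mathbb EU_{y_i}$, $a_i=2$ and $t=\varepsilon n$. Then take every $f_j=1_A$. ∎

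For vector spaces over $\mathbb F_r$ with $r$ prime, Briët and Rao [7] obtained such an estimate with $d^{1-1/r+o(1)}$ differences. The Gaussian width bound of Briët and Gopi [5] has the exponent $1-1/\lceil r/2\rceil$, but it gives error $\varepsilon d$ rather than $\varepsilon|A|$.
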